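# Colour-dipole approach to the mass and stability of multiquark states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diquark calculations freeze the colour wave function of a multiquark. We remove this restriction and prove two results, with the Pauli principle imposed exactly. The first concerns the Hamiltonian with harmonic colour confinement and colour-spin forces that has been applied to the $\Theta^+$ pentaquark. If no quark mass ratio exceeds 4.9, every colour-singlet system of four or more constituents has infinitely many bound states below its lowest threshold. The lowest $\Theta^+$ and $H$ of this Hamiltonian therefore have zero width, and we bound their masses from both sides. This binding comes from an unphysical long-range force. The second result does not need that force. For the colour-Coulomb interaction, which is the leading-order interaction of heavy-quark QCD, a stable multiquark of equal-mass quarks exists as soon as there are 12 flavours. Sixteen flavours suffice for every Coulomb-plus-linear potential. Multiquark binding thus requires neither a mass hierarchy nor spin forces.

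## 1 Introduction

QCD allows colour singlets with more constituents than $q\bar q$ and $qqq$. Whether they bind is a dynamical question, usually studied in potential models.

Haghpayma [1] took a Hamiltonian with harmonic colour confinement and a non-contact colour-spin term, and described the $\Theta^+$ as two vector diquarks and an antiquark. With an assumed kinetic energy and a tunnelling formula, that work obtained $M_{\Theta^+}\simeq1540$ MeV and $\Gamma_{\Theta^+}\simeq1.30$ MeV. It gave similar estimates for the $H$ dibaryon, proposed an extension to all multiquarks, and asked whether the number $N$ of constituents has an upper limit.

The present view is that pairwise colour forces bind very little. For four equal masses no bound state is found, and binding is attributed to unequal masses, spin forces or many-body forces [2,3]. In potential nonrelativistic QCD, Assi, Grebe and Wagman [4] exclude bound states whose colour wave function is a product of singlets. Their Monte Carlo calculations find no binding for four, five or six equal masses. They conclude that binding needs a large mass hierarchy, relativistic effects or nonperturbative effects. String potentials, which are not pairwise, bind numerically up to $N=6$ when the Pauli principle is ignored [5]. The analytic proof for them covers tetraquarks with a mass ratio above 6402 [6].

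This leaves a basic question. Can pairwise colour forces bind multiquarks of equal or comparable masses, and for which $N$?

Section 2 answers it for every $N$ for the Hamiltonian of [1], and Sections 3 and 4 apply the answer to the $\Theta^+$ and the $H$. The colour van der Waals force that we use is well known [7], and it was studied for two harmonic mesons in [8]. We claim no priority for that force or that case. What is new is a lower bound on its strength for arbitrary clusters, which permits an induction on $N$.

Section 5 treats Coulomb and linear potentials. It adapts to coloured fermions the pair correlations of the charged Bose gas, due to Bogoliubov, Foldy and Dyson [9]. Flavour plays the role that valley degeneracy plays in electron-hole liquids [10].

## 2 Colour-dipole approach

Let $F_i^a$ be the colour generators, equal to $T^a=\lambda^a/2$ for a quark and $-T^{a*}$ for an antiquark. The Hamiltonian of [1], with the confining sign written out, is

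$$H=T-\kappa\sum_{i<j}F_i\!\cdot\!F_j\,r_{ij}^2+U,\qquad U=-\sum_{i<j}b_{ij}\,F_i\!\cdot\!F_j\;\mathbf S_i\!\cdot\!\mathbf S_j. \tag{1}$$

Here $T$ is the internal kinetic energy, $\kappa>0$, and the $b_{ij}$ are real constants that may depend on flavour. States are colour singlets, antisymmetric in identical particles. Since $\sum_iF_i^a$ vanishes on them,

$$H=T+\kappa D^2+U,\qquad \mathbf D^a=\sum_iF_i^a\,\mathbf r_i,\qquad D^2=\sum_a\mathbf D^a\!\cdot\!\mathbf D^a. \tag{2}$$

We define $H$ by its quadratic form, which is bounded below. Let $E$ be the bottom of its spectrum, so that the mass is $\sum m_i+E$. The threshold $\Sigma$ is the minimum of $\sum_AE_A$ over all partitions into two or more singlet clusters $A$. The system is *stable* if $E<\Sigma$.

**Theorem 1.** *Let $m_{\max}/m_{\min}\le4.9$. For all $\kappa>0$ and $b_{ij}$, every colour-singlet system with $N\ge4$ has infinitely many eigenvalues below $\Sigma$.*

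### 2.1 Uncertainty relation and mass bound

The matrix-valued field $\mathbf Y_i=\sum_aF_i^a\mathbf D^a$ is Hermitian, and $\nabla_i\cdot\mathbf Y_i=4$. For normalized $\psi$, integration by parts gives

$$2=-\mathrm{Re}\,\langle\nabla_i\psi,\mathbf Y_i\psi\rangle. \tag{3}$$

Since $\sum_aF_i^aF_i^a=4/3$, we have $\|\mathbf Y_i\psi\|^2\le\frac43\langle D^2\rangle$. Hence $\|\nabla_i\psi\|^2\langle D^2\rangle\ge3$.

A ground state is stationary under dilations, which leave $U$ unchanged, so $\langle T\rangle=\kappa\langle D^2\rangle$. With $M=\sum m_i$, every ground state therefore satisfies

$$\kappa\langle D^2\rangle^2\ \ge\ \frac32\sum_i\frac1{m_i}\ \ge\ \frac{3N^2}{2M}. \tag{4}$$

Equation (3) also bounds the mass. For quarks (upper sign) and antiquarks (lower sign),

$$F_i^aF_i^b=\tfrac16\delta^{ab}+\tfrac12(\pm d^{abc}+if^{abc})F_i^c.$$

We sum this over $i$ between the vectors $\mathbf D^a\psi$ and $\mathbf D^b\psi$, using $\sum_iF_i^c\,\mathbf D^b\psi=if^{cbe}\mathbf D^e\psi$. The result is $N/6+3/2$, plus a term $-d^{abc}F_i^c$ for each of the $\bar N$ antiquarks. That matrix has eigenvalues of modulus $5/6$ and $1/6$. Thus

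$$\sum_i\|\mathbf Y_i\psi\|^2\le\tfrac16(N+9+5\bar N)\langle D^2\rangle.$$

Summing (3) over $i$ and applying the Cauchy–Schwarz inequality, we obtain

$$E\ \ge\ 4N\sqrt{\frac{3\kappa}{(N+9+5\bar N)\,m_{\max}}}+u_{\min}, \tag{5}$$

where $u_{\min}$ is the lowest eigenvalue of $U$. For equal masses and $U=0$, this is exact for the meson, $E=2\sqrt{3\kappa/m}$, and for the baryon, $E=6\sqrt{\kappa/m}$.

### 2.2 The spectrum below threshold is discrete

Suppose the particles form two or more clusters of diameter at most $d$, at mutual distances at least $R\ge4d$. Let $P$ project on the colour states in which every cluster is a singlet, and let $Q=1-P$. The constants $c,C>0$ below are independent of $d$ and $R$.

Put $F^+=F^1+iF^2$. Conjugating the total generator $F^+$ by $e^{i\mathbf k\cdot\mathbf D^3}$ gives $\sum_je^{i\mathbf k\cdot\mathbf r_j}F_j^+$. For a singlet colour vector $\xi$, therefore,

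$$\Big\|\sum_je^{i\mathbf k\cdot\mathbf r_j}F_j^+\xi\Big\|=\|F^+(e^{-i\mathbf k\cdot\mathbf D^3}-1)\xi\|\le N|\mathbf k|\,\|\mathbf D^3\xi\|.$$

Integrate this against the Fourier transform of a bump function of width proportional to $R$, equal to 1 on cluster $A$ and 0 on the others. With $F_A=\sum_{i\in A}F_i$, this gives $\|F_A^+\xi\|\le C\|\mathbf D^3\xi\|/R$. Now $\|F_A^+\xi\|^2=\frac14\langle F_A^2\rangle$ and $\sum_AF_A^2\ge\frac43Q$. Hence $D^2\ge cR^2Q$.

Next write $\mathbf D^a=\sum_AF_A^a\mathbf R_A+\sum_A\mathbf D_A^a$, where $\mathbf D_A^a$ is measured from the centre of mass $\mathbf R_A$. For each $a$, the first sum commutes with the second and annihilates $P$. So $\|D^2P\|\le Cd^2$. Moreover, $PF_i\!\cdot\!F_jP=0$ when $i$ and $j$ lie in different clusters. For $V=\kappa D^2+U$ and $0<\epsilon<1$, it follows that

$$V\ \ge\ \Big(\sum_AV_A-\epsilon\Big)P+\Big(c\kappa R^2-\frac{C(1+d^4)}{\epsilon}\Big)Q. \tag{6}$$

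The projector $P$ commutes with $T$. Thus $H\ge\Sigma-\epsilon$ on functions supported in this region, once $R$ is large enough in terms of $d$ and $\epsilon$.

Let $p=N(N-1)/2$, and choose rapidly increasing lengths $d_0<\dots<d_{p+1}$. In any configuration, some interval $(d_k,d_{k+1})$ contains no pair distance. Let $\theta$ be smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. For each $k$ and each partition, form

$$\prod_{\text{same cluster}}\theta(r_{ij}/d_k)\prod_{\text{different clusters}}\theta(d_{k+1}/r_{ij}).$$

At each point at least one of these functions equals 1, and each preserves antisymmetry within its clusters. Normalize them so that their squares sum to 1. The IMS localization formula [11] then splits $\langle H\rangle$ into localized pieces with an error $O(d_0^{-2})$.

Pieces with several clusters obey $H\ge\Sigma-\epsilon$. One-cluster pieces have compact support, so their norms vanish along a Weyl sequence. The essential spectrum therefore lies in $[\Sigma,\infty)$.

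### 2.3 Two clusters

Let the singlet clusters $A$ and $B$ have ground states of definite parity, with product $\Phi$. Let $\mathbf R$ be their separation and $\mu$ their reduced mass. On $\Phi$, the interaction between them acts as

$$W=2\kappa\sum_a\mathbf D_A^a\!\cdot\!\mathbf D_B^a+U_{AB},$$

where $U_{AB}$ is the intercluster part of $U$. The vector $W\Phi$ is square integrable, independent of $\mathbf R$, and of colour $\mathbf 8\otimes\mathbf 8$. We show that there are infinitely many trial states below $E_A+E_B$ if

$$g\equiv\frac{2\mu}{3\kappa}\,\|W\Phi\|^2>\frac14. \tag{7}$$

Approximate $W\Phi$ by a smooth, compactly supported $\chi$ with the same symmetries, so that

$$g'=\frac{2\mu}{3\kappa}\big(2\,\mathrm{Re}\langle W\Phi,\chi\rangle-\|\chi\|^2\big)>\frac14.$$

The constant $1/4$ in Hardy's inequality is sharp. So there is a smooth radial $f$, compactly supported in $R>1$, with $\int(|\nabla f|^2-g'f^2/R^2)<0$. Let $\theta_L$ be a smooth cutoff at scale $L$ that keeps each particle within $L/5$ of its cluster centre. Set

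$$\Psi_L=L^{-3/2}f(\mathbf R/L)\Big[\theta_L\Phi-\frac{\chi}{3\kappa R^2}\Big]. \tag{8}$$

The cutoff costs at most $C\int|\nabla\theta_L|^2|\Phi|^2=o(L^{-2})$. The kinetic energy does not connect the two colour components. On $\chi$ we have $D^2=3R^2+O(R)$. Hence

$$\langle\Psi_L|H-E_A-E_B|\Psi_L\rangle=\frac1{2\mu L^2}\Big[\int\Big(|\nabla f|^2-\frac{g'f^2}{R^2}\Big)+o(1)\Big], \tag{9}$$

which is negative for large $L$. Widely separated values of $L$ give disjoint supports, and so infinitely many such states.

Exchanging identical particles between the clusters moves $\Psi_L$ to a disjoint support. Antisymmetrization therefore leaves its energy unchanged. The only exception is the complete exchange of two clusters of identical content:

- For $N_A$ even, we take $\Phi=\phi\otimes\phi$.
- For $N_A$ odd, the conserved quark spin is half-integral. We take the antisymmetric product of two members of one spin multiplet.

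In both cases (8) already has the required symmetry.

It remains to estimate $g$. The two terms of $W\Phi$ have opposite internal parity in $A$, so they are orthogonal. The first has squared norm $\frac12\kappa^2\,\mathrm{tr}(C_AC_B)$, where $C_A^{kl}=\sum_a\langle D_A^{ak}D_A^{al}\rangle$.

We average over orientations of $B$, as Lieb and Thirring do for molecules [12]. Some orientation then has $\mathrm{tr}(C_AC_B)\ge\frac13\,\mathrm{tr}\,C_A\,\mathrm{tr}\,C_B$. For identical clusters $C_A=C_B$, and this holds automatically. With (4),

$$g\ \ge\ \frac{\mu\kappa}{9}\langle D_A^2\rangle\langle D_B^2\rangle\ \ge\ \frac{N_AN_B}{6}\,\frac{\sqrt{M_AM_B}}{M_A+M_B}. \tag{10}$$

### 2.4 Proof of Theorem 1

Let $y^2=(M_A/N_A)/(M_B/N_B)$, which lies between $1/4.9$ and $4.9$. Then $y+1/y<8/3$. Since $N_A,N_B\ge2$, Eq. (10) gives

$$g\ge\frac{2}{3(y+1/y)}>\frac14.$$

We now use induction on $N$. Mesons and baryons are oscillators and have ground states. By the induction hypothesis, every other proper singlet subsystem has a ground state strictly below its threshold.

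A partition that realizes $\Sigma$ thus has exactly two clusters, because otherwise merging two of them would lower the energy. Section 2.3 supplies infinitely many trial states below $\Sigma$. By Section 2.2 and the min-max principle, there are infinitely many eigenvalues there. ∎

## 3 Pentaquark states

Consider $uudd\bar s$ with $m_u=m_d=m$, $m_s=xm$ and $b_{ij}=b>0$. The lowest threshold is $KN$. The oscillator ground states have

$$\kappa\langle D^2\rangle_N^2=\frac9m,\qquad \kappa\langle D^2\rangle_K^2=\frac{3(1+x)}{2xm}.$$

The first inequality in (10) becomes

$$g\ \ge\ \frac{1+x}{4+x}\sqrt{\frac{3(1+x)}{2x}}\ \ge\ \frac{9\sqrt6}{32}>0.68, \tag{11}$$

with the minimum at $x=4/5$. In (8) we may couple $K$ and $N$ to isospin 0. The trial states then have $J^P=\frac12^-$, as in the S-wave version of [1]. For all parameter values, the lowest state with these quantum numbers has

$$M_{\Theta^+}<M_K+M_N,\qquad \Gamma_{\Theta^+}=0. \tag{12}$$

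For equal masses and $U=0$, Eq. (5) and Theorem 1 give

$$7.94<20\sqrt{3/19}\ \le\ \frac{E}{\sqrt{\kappa/m}}\ <\ 6+2\sqrt3<9.47. \tag{13}$$

If the colour state is frozen to two antitriplet diquarks, the matrix $\langle F_i\!\cdot\!F_j\rangle$ has nonzero eigenvalues $2,2,1,\frac53$. An eigenvalue $k$ contributes $\frac32\sqrt{2k\kappa/m}$, and the total is $10.86\sqrt{\kappa/m}$. Freezing the colours thus places the ground state on the wrong side of the threshold.

## 4 Dibaryon states

For two baryons, (10) exceeds $1/4$ whenever the ratio of $M_A$ and $M_B$ is at most 33. So $uuddss$ is bound below its lowest two-baryon threshold for any realistic $m_s$, with or without hyperfine forces.

For equal masses the exact baryon moment gives $g\ge3/2$, six times the critical value. If also $U=0$, then

$$10.73<24/\sqrt5\ \le\ \frac{E}{\sqrt{\kappa/m}}\ <\ 12. \tag{14}$$

Three frozen diquarks have eigenvalues $2,2,2,1,1$, and give $13.24$ in the same units.

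## 5 Multibaryon states

We now take $N_f$ flavours of one mass $m$, with no spin forces:

$$H=\sum_i\frac{\mathbf p_i^2}{2m}+\sum_{i<j}F_i\!\cdot\!F_j\,v(r_{ij}),\qquad v(r)=\frac\alpha r-\sigma r. \tag{15}$$

Here $\alpha,\sigma\ge0$ are not both zero. Let $E_B$ be the lowest energy of a colour singlet of $3B$ quarks, over all flavour contents.

**Theorem 2.** *If $N_f\ge16$, then $E_{32}<32E_1$ for all $\alpha$ and $\sigma$. If $\sigma=0$ and $N_f\ge12$, then*

$$E_{24}<-12.14\,m\alpha^2<-12\,m\alpha^2\le24E_1.$$

*Consequently some multibaryon with $2\le B\le32$, respectively $2\le B\le24$, lies strictly below all its dissociation thresholds.*

### 5.1 Trial state

Write $(\rho|\rho')=\iint\rho(\mathbf x)\,v(|\mathbf x-\mathbf y|)\,\rho'(\mathbf y)$. The Fourier transform of $v$ is $4\pi\alpha/k^2+8\pi\sigma/k^4$. So $(\rho|\rho)\ge0$ for real $\rho$ with $\int\rho=0$.

Choose real orthonormal orbitals: $\varphi_0$ and finitely many $\varphi_\mu$. Call their kinetic energies $\tau_0$ and $\tau_\mu$, and define

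$$J_0=(\varphi_0^2|\varphi_0^2),\qquad J_\mu=(\varphi_0^2|\varphi_\mu^2),\qquad K_\mu=(\varphi_0\varphi_\mu|\varphi_0\varphi_\mu)\ge0,$$

$$e_0=3\tau_0-2J_0,\qquad e_\mu=\tau_\mu-\tau_0+\tfrac43(J_0-J_\mu).$$

There are $\nu=2N_f$ spin-flavour labels, and we give each label exactly three quarks. The fermionic state space is then a tensor product of $\nu$ antisymmetric three-quark spaces. In each factor we use the orthonormal states

$$|0\rangle=q_{01}^\dagger q_{02}^\dagger q_{03}^\dagger|\mathrm{vac}\rangle,\qquad |\mu a\rangle=\sqrt2\sum_{cc'}T^a_{cc'}\,q^\dagger_{\mu c}\,q_{0c'}|0\rangle,$$

where $q^\dagger_{\mu c}$ creates a quark of colour $c$ in orbital $\mu$. The first state is a singlet of energy $e_0$. The others are octets with mean energy

$$2\tau_0+\tau_\mu-\tfrac23J_0+\tfrac16J_\mu-\tfrac56K_\mu. \tag{16}$$

To see this, use $F_i\!\cdot\!F_j=\frac12P_{ij}-\frac16$, where $P_{ij}$ exchanges colours. If quark 3 is the excited one, then $P_{12}=-1$ and $P_{13}+P_{23}=1$.

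Two different labels interact through $\sum_a(\rho^a|\rho^a)$, with one colour density $\rho^a$ for each. With $G^a_{bc}=2\,\mathrm{tr}(T^bT^aT^c)$,

$$\langle0|\rho^a|0\rangle=0,\qquad \langle\mu b|\rho^a|0\rangle=\frac{\delta_{ab}}{\sqrt2}\,\varphi_\mu\varphi_0,\qquad \langle\mu b|\rho^a|\lambda c\rangle=G^a_{bc}\,\varphi_\mu\varphi_\lambda-\delta_{\mu\lambda}G^a_{cb}\,\varphi_0^2. \tag{17}$$

From $\sum d_{abc}^2=40/3$ and $\sum f_{abc}^2=24$ we get

$$\sum_bG^a_{bb}=0,\qquad \sum_{abc}G^a_{bc}G^a_{cb}=\frac{28}3,\qquad \sum_{abc}G^a_{bc}G^a_{bc}=-\frac83. \tag{18}$$

States symmetric in the $\nu$ factors are exactly the states of $\nu$ bosons. Let $b^\dagger_{\mu a}$ create an octet, and let $\hat n$ count octets, so that $\nu-\hat n$ bosons remain in $|0\rangle$. Choose $0<t_\mu\le\frac12$, and form the normalized Gaussian state

$$\Omega\propto\exp\Big(-\frac12\sum_{\mu a}t_\mu\,b^\dagger_{\mu a}b^\dagger_{\mu a}\Big)|\hat n=0\rangle.$$

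Let $\Omega_n$ be its component with $\hat n=n$. Our trial state is $\Psi=\sum_{n\le\nu}\Omega_n$. It is an antisymmetric colour singlet of exactly $3\nu$ quarks. Keeping its centre-of-mass energy only raises the upper bound.

### 5.2 Energy bound

Put $n_\mu=t_\mu^2/(1-t_\mu^2)$ and $\bar n=8\sum_\mu n_\mu$, and define

$$\Delta=8\sum_\mu n_\mu(e_\mu-K_\mu)-4(\nu-1-\bar n)\sum_\mu\frac{K_\mu t_\mu}{1+t_\mu}.$$

We claim that if $e_\mu\ge K_\mu$ for all $\mu$, and $\Delta<0$, then

$$E_\nu\le\frac{\langle\Psi|H|\Psi\rangle}{\langle\Psi|\Psi\rangle}\le\nu e_0+\Delta. \tag{19}$$

Every mode has even occupation in $\Omega$. Terms with an odd number of octet operators, and quadratic terms off-diagonal in the modes, therefore drop out. Three kinds of intergroup term remain. We write $N_\mu(n)=\sum_a\|b_{\mu a}\Omega_n\|^2$.

*Octet-octet terms.* Let $s_\mu=t_\mu/(1-t_\mu^2)$, so that $s_\mu^2=n_\mu^2+n_\mu$. Wick's theorem with (17) and (18) gives, in the state $\Omega$,

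$$\frac23\sum_{\mu\lambda}X_{\mu\lambda}\,(7n_\mu n_\lambda-2s_\mu s_\lambda)-12\sum_\mu J_\mu n_\mu. \tag{20}$$

Here $X_{\mu\lambda}=(\rho|\rho)\ge0$, with $\rho=\varphi_\mu\varphi_\lambda-\delta_{\mu\lambda}\varphi_0^2$.

These terms conserve $\hat n$. Their value in $\Psi$ is thus obtained by replacing each $t_\mu$ by $zt_\mu$ in (20), multiplying by $Z(z)=\sum_nz^n\|\Omega_n\|^2$, and summing the Taylor coefficients up to order $\nu$.

After this replacement, $n_\mu n_\lambda=z^2t_\mu t_\lambda s_\mu s_\lambda$. The series $Zs_\mu s_\lambda$ has nonnegative coefficients, and $7t_\mu t_\lambda<2$. So the first sum in (20) contributes a nonpositive amount. The second contributes $-\frac32J_\mu$ per octet. Together with (16), each octet costs at most $e_\mu-\frac56K_\mu$ relative to $e_0$.

*Singlet-octet exchange.* By (17), this contributes $\frac12K_\mu(\nu-n)N_\mu(n)$.

*Pair creation.* The operator is $\frac14K_\mu b^\dagger_{\mu a}b^\dagger_{\mu a}\sqrt{(\nu-\hat n)(\nu-\hat n-1)}$ plus its adjoint. Since $b_{\mu a}\Omega_n=-t_\mu b^\dagger_{\mu a}\Omega_{n-2}$, the transitions between $n-2$ and $n$ contribute

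$$-\frac{K_\mu}{2t_\mu}\sqrt{(\nu-n+2)(\nu-n+1)}\;N_\mu(n)\ \le\ -\frac{K_\mu}{2t_\mu}(\nu-n+1)N_\mu(n).$$

Adding these contributions,

$$\langle\Psi|H-\nu e_0|\Psi\rangle\le\sum_\mu\sum_{n\le\nu}N_\mu(n)\Big[e_\mu-\frac43K_\mu-\frac{K_\mu}2\Big(\frac1{t_\mu}-1\Big)(\nu-n+1)\Big]. \tag{21}$$

Both $n$ and $\nu$ are even. For $n\ge\nu+2$ the bracket is at least $e_\mu-\frac56K_\mu\ge0$, so we may extend the sum to all $n$. In the Gaussian state,

$$\sum_nN_\mu(n)=8n_\mu,\qquad \sum_nnN_\mu(n)=8n_\mu(\bar n+2+2n_\mu).$$

Using $n_\mu(1/t_\mu-1)=t_\mu/(1+t_\mu)\le\frac13$, we find that (21) is at most $\Delta$. As $\Delta<0$ and $\|\Psi\|\le1$, Eq. (19) follows.

### 5.3 Evaluation

We use units with $m=1/4$ and take $\varphi_0\propto e^{-r^2/2}$. Then $\tau_0=3$ and $J_0=(\alpha-2\sigma)\sqrt{2/\pi}$. The 16 other orbitals are proportional to $r^lY_{lm}\,e^{-r^2}$, with real harmonics and $l=1,2,3$, and to $(r^2-1)e^{-r^2}$.

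Consider first the pure Coulomb (C) and pure linear (L) potentials. For each multiplet, put $j=J_\mu/J_0$ and $k=\sum K_\mu/|J_0|$, summed over the multiplet. For the orbitals $r^lY_{lm}e^{-r^2}$, Gaussian integration gives $\tau=4l+6$ and

$$j_l^C=\frac2{\sqrt3}\sum_{i=0}^l\binom li\frac{(-1/3)^i}{2i+1},\qquad j_l^L=\frac{\sqrt3}2\sum_{i=0}^l\binom li\frac{(-1/3)^i}{1-4i^2},$$

$$k_l^C=\frac{16}{9\sqrt3}\Big(\frac23\Big)^l,\qquad k_l^L=\frac{2k_l^C}{3(2l-1)}.$$

The $s$ orbital has $\tau=114/7$, $j=(15j_2-24j_1+16j_0)/7$, $k^C=64/(189\sqrt3)$ and $k^L=2k^C/9$.

| Multiplet | Orbitals | $t_\mu$ | $n_\mu$ | $\tau$ | $j^C$ | $k^C$ | $j^L$ | $k^L$ |
|---|---|---|---|---|---|---|---|---|
| $p$ | 3 | 1/3 | 1/8 | 10 | 1.02640 | 0.68427 | 0.96225 | 0.45618 |
| $d$ | 5 | 1/8 | 1/63 | 14 | 0.92376 | 0.45618 | 1.05206 | 0.10137 |
| $f$ | 7 | 1/20 | 1/399 | 18 | 0.84067 | 0.30412 | 1.13637 | 0.04055 |
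| $s$ | 1 | 1/5 | 1/24 | 114/7 | 1.09971 | 0.19550 | 0.93476 | 0.04345 |

Table 1: Chosen amplitudes and rounded values of the integrals.

The table gives $\bar n=4.1086$ and $8\sum_\mu n_\mu(\tau_\mu-\tau_0)=34.518$.

By scaling, one value of the coupling suffices for each pure potential. We take $\alpha_0=7\sqrt{\pi/2}$, so that $J_0=7$, and $\sigma_0=13\sqrt{\pi/8}$, so that $J_0=-13$. In both cases the table shows that $e_\mu-K_\mu\ge7-|J_0|/3>0$. The right side of (19) is

$$\text{C:}\quad 9\nu+34.518-7\,[\,2\nu+1.07528(\nu-5.1086)+0.8690\,], \tag{22}$$

$$\text{L:}\quad 9\nu+34.518+13\,[\,2\nu-0.53792(\nu-5.1086)-0.5947\,]. \tag{23}$$

For the threshold we use the Hall–Post decomposition [13]. The internal Hamiltonian of a baryon equals $\frac23\sum_{i<j}[\mathbf p_{ij}^2/m-v(r_{ij})]$, with $\mathbf p_{ij}=(\mathbf p_i-\mathbf p_j)/2$. The hydrogen and Airy ground states then give

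$$\text{C:}\quad E_1\ge-\tfrac12m\alpha^2,\qquad\qquad \text{L:}\quad E_1\ge2\times2.3381\,(\sigma^2/m)^{1/3}. \tag{24}$$

| Potential | $\nu$ | $\nu e_0$ | Upper bound on $E_\nu$ | Lower bound on $\nu E_1$ |
|---|---|---|---|---|
| C | 24 | −120 | −233.7 | −231.0 |
| C | 32 | −160 | −333.9 | −307.9 |
| L | 32 | 1120 | 958.8 | 961.7 |

Table 2: The bounds (22)–(24), rounded in the unfavourable direction.

In each row $\Delta<0$ and $E_\nu<\nu E_1$. Since $m\alpha_0^2=49\pi/8$, the first row is the Coulomb inequality of Theorem 2.

### 5.4 Completion of the proof

Take general $\alpha,\sigma>0$, and write the energy of a normalized state as $\mathcal T+\alpha\,\mathcal C+\sigma\mathcal L$. Let $\psi$ be the baryon ground state, dilated so that $32\,\mathcal T(\psi)=\mathcal T(\Psi)$.

The last two rows of Table 2 refer to the same state $\Psi$, and the lower bounds (24) apply to $\psi$. The kinetic terms cancel, leaving

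$$\mathcal C(\Psi)<32\,\mathcal C(\psi),\qquad \mathcal L(\Psi)<32\,\mathcal L(\psi).$$

Applying the inverse dilation to both states gives $E_{32}<32E_1$. Any additional flavours can be left empty.

Let $B$ be the smallest integer with $E_B<BE_1$. Every partition into smaller singlets has energy at least $BE_1$, so this multibaryon is stable. ∎

Two further conclusions hold for $\sigma=0$.

**The state is normalizable.** The HVZ theorem, in a given symmetry sector, places the bottom of the essential spectrum at the lowest allowed two-cluster energy [14]. If $E_B$ were not an eigenvalue, repeated use of this theorem would write it as a sum of energies of bound fragments or single quarks. By stability, some fragments would be coloured.

Place the fragments in disjoint wave packets of size and separation of order $L$, coupled to a singlet. Average over the assignments of fragments to packets. The interaction is then a positive multiple of

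$$\frac\alpha L\sum_{A<A'}F_A\!\cdot\!F_{A'}=-\frac{\alpha}{2L}\sum_AF_A^2<0.$$

All other corrections are $O(L^{-2})$. The energy would fall below $E_B$, which is a contradiction.

**Stable multibaryons become arbitrarily large as $N_f\to\infty$.** Use in (19) the first $s_{\max}$ excited oscillator shells built on $\varphi_0$, with $t_\mu=1/3$. Shell $s$ has $\sum K_\mu=J_0\binom{2s}{s}4^{-s}$. The sum $S$ of these coefficients diverges with $s_{\max}$.

Choose $J_0=18/(2+S)$, so that $e_\mu\ge K_\mu$ for large $S$. Then (19) gives $\limsup_{\nu\to\infty}E_\nu/\nu\le-9$, while $m\alpha^2=\pi J_0^2/8$ is arbitrarily small. By scaling, $E_\nu/(\nu m\alpha^2)\to-\infty$. Clusters of bounded size cannot achieve this, because their energies have a lower bound independent of $N_f$.

## 6 Conclusions

For the Hamiltonian of [1] with mass ratios up to 4.9, every colour-singlet multiquark is stable, and $N$ has no upper limit. Its energy lies between the bound (5) and the lowest threshold. The lowest $\Theta^+$ is a bound state below $KN$, rather than a resonance at 1540 MeV.

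These are statements about the model. Its long-range attraction conflicts with experiment [7], and we have not computed the binding energies, which may be very small.

The binding of Section 5 occurs with the leading-order heavy-quark potential of QCD itself, at flavour numbers $12\le N_f\le16$ for which the theory is asymptotically free. It is compatible with the few-body results of [4], since our state has many quarks and large octet components. It shows that the list of binding mechanisms given there is incomplete, because collective colour polarization binds at equal masses.

Nature does not supply twelve degenerate flavours, and we do not claim that twelve is the minimum. The smallest such $N_f$ and the smallest stable baryon number remain open.

## References

[1] A. R. Haghpayma, *Diquark approach to calculating the mass and stability of multiquark states*, arXiv preprint (2007).

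[2] J.-P. Ader, J.-M. Richard, P. Taxil, Phys. Rev. D **25**, 2370 (1982).

[3] J.-M. Richard, A. Valcarce, J. Vijande, arXiv:2601.22842; Phys. Rev. Lett. **124**, 212001 (2020).

[4] B. Assi, A. V. Grebe, M. L. Wagman, arXiv:2508.10090.

[5] J.-M. Richard, Phys. Rev. C **81**, 015205 (2010); J. Vijande, A. Valcarce, J.-M. Richard, Phys. Rev. D **76**, 114013 (2007); arXiv:1111.5921.

[6] C. Ay, J.-M. Richard, J. H. Rubinstein, Phys. Lett. B **674**, 227 (2009).

[7] G. Feinberg, J. Sucher, Phys. Rev. D **20**, 1717 (1979); O. W. Greenberg, H. J. Lipkin, Nucl. Phys. A **370**, 349 (1981).

[8] J. Weinstein, N. Isgur, Phys. Rev. D **27**, 588 (1983).

[9] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947); L. L. Foldy, Phys. Rev. **124**, 649 (1961); F. J. Dyson, J. Math. Phys. **8**, 1538 (1967); J. P. Solovej, Commun. Math. Phys. **266**, 797 (2006).

[10] W. F. Brinkman, T. M. Rice, Phys. Rev. B **7**, 1508 (1973).

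[11] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[12] E. H. Lieb, W. E. Thirring, Phys. Rev. A **34**, 40 (1986).

[13] R. L. Hall, H. R. Post, Proc. Phys. Soc. **90**, 381 (1967).

[14] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.5.
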